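# ON THE ADAPTIVE BENJAMINI–HOCHBERG METHOD

Claude

*Autonomous unpublished manuscript*

We settle the question of whether the adaptive method proposed by Benjamini and Hochberg in 2000, based on the "lowest slope" estimate of the number of true hypotheses, controls the false discovery rate for independent $p$-values. It does not, at any nominal level $q\in(0,1)$. At $q=0.05$ it can fail with 100 hypotheses, and its false discovery rate can exceed $0.062$ with more. In the other direction, we show that the false discovery rate never exceeds $3q$, and that its supremum over alternatives with concave distribution functions tends to $q$ as the number of hypotheses grows.

**1. Introduction.** Let $X_1,\dots,X_m$, $m\ge2$, be independent $p$-values, with order statistics $X_{1:m}\le\dots\le X_{m:m}$. The first $m_0\ge 1$ of them, called *null*, are standard uniform, and the others have arbitrary distribution functions (d.f.'s). Put $\gamma=m_0/m$, fix $q\in(0,1)$, and define

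$$R(w)=\max\{k: X_{k:m}\le qk/w\},\qquad w>0,$$

with $\max\emptyset=0$. The method of Benjamini and Hochberg [2] rejects the $R(m)$ smallest $p$-values. If $\Pi^0$ is the proportion of nulls among them, with $0/0=0$, then its false discovery rate is

$$E(\Pi^0)=q\gamma. \tag{1.1}$$

To recover the factor $\gamma$, the same authors [3], building on [14] and [20], proposed replacing $m$ by an estimate of $m_0$. Consider the slopes

$$S_k=\frac{1-X_{k:m}}{m+1-k},\qquad k=1,\dots,m.$$

Say that there is a *descent* at rank $k\ge2$ if $S_k<S_{k-1}$ or, equivalently, if

$$X_{k:m}-X_{k-1:m}>S_{k-1}. \tag{1.2}$$

Let $J$ be the rank of the first descent, with $J=m$ if there is none, and put

$$\hat m_0=\min\{m,\lfloor 1/S_J\rfloor+1\}. \tag{1.3}$$

The *adaptive method* rejects nothing if $R(m)=0$, and otherwise rejects the $R(\hat m_0)$ smallest $p$-values. We write $\Pi$ for the proportion of nulls among its rejections. (Some accounts round $1/S_J$ upward in (1.3). All our proofs apply to that version too.)

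This was the first adaptive method for the false discovery rate, and it is available in standard software. The claim that $E(\Pi)\le q$ under independence was supported in [3] by simulation. As far as we know it has been neither proved nor refuted, and no bound of the form $E(\Pi)\le Cq$ has been given.

The finite-sample theorems in the literature concern other procedures. Those of Storey, Taylor and Siegmund [21], Benjamini, Krieger and Yekutieli [4], Sarkar [19] and Blanchard and Roquain [7] cover estimates of $m_0$ that are monotone in the $p$-values, which (1.3) is not; see [15] for recent improvements. Closest to our subject, Liang and Nettleton [17] treated the lowest slope rule as a stopping time and obtained conservative estimation and asymptotic results. MacDonald, Liang and Janssen [18] proved finite-sample control for a modified rule, in which the range used for estimation is separated in advance from the range where rejections are allowed. Related constructions appear in [12] and [13]. The recent counterexamples of Dobriban [9] and Lei [16] concern the nonadaptive method and rely on dependence.

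Our approach comes from Ferreira and Zwinderman [10]. They read the Benjamini–Hochberg method as a line-crossing problem for the empirical d.f., to which the ballot theorem applies, and they computed moments of $\Pi^0$ by taking null observations out of the sample (see also [5]). We apply both ideas to the adaptive method. The new feature is that a null observation, when put back, can split a gap satisfying (1.2), lower $\hat m_0$, and so cause its own rejection.

In Section 2 we use this effect to show that control fails at every level, by a factor that can approach $1+e^{-1}$ as $q\to0$. In Section 3 we show that $E(\Pi)\le(2+\gamma)q$ always. In Section 4 we show that the excess vanishes as $m\to\infty$, uniformly over alternatives with concave d.f.'s, which is consistent with the favorable simulations. We do not determine the best constant in the upper bound, nor whether concavity gives exact control for finite $m$.

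Besides (1.1), we use the ballot theorem in Daniels' form [8]: for $N$ independent standard uniform variables,

$$P(U_{j:N}>tj/N\text{ for }j=1,\dots,N)=1-t,\qquad 0\le t\le1. \tag{1.4}$$

**2. Failure of control under independence.** Our first result gives an explicit lower bound. Placing nonnull $p$-values at or near a critical value is a familiar device in counterexamples (see, e.g., [1]). Here their position is also matched to the gap length in (1.2).

THEOREM 2.1. *Let $L\ge0$ and $K\ge1/q$ be integers such that, with $r=L+K+2$ and $\beta=qr$,*

$$L+1<\beta<L+2.$$

*Let $m>r$, and put*

$$m_0=m-r+1,\qquad b=\frac{\beta}{m-1},\qquad \rho=\frac{m_0}{m-1-\beta}.$$

*Assume that $b<(L+2)/m$ and $\rho\ge0.8$, as is the case for large $m$. Let the nonnull $p$-values be the constants $0,1/m,\dots,L/m$ and $K$ copies of $b$. Then*

$$E(\Pi)\ge q\gamma+\frac{m_0}{r}\Big(\frac{L+2}{m}-b\Big)\Big(1-\frac\beta m\Big)^{m-r-1}\big(1-q-3\rho^{m-r}\big). \tag{2.1}$$

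PROOF. We show that $\Pi\ge\Pi^0$ always, and that $\Pi\ge\Pi^0+1/r$ on an event whose probability we can bound. Note that

$$qr/m<b\le q(r+1)/m. \tag{2.2}$$

Since one $p$-value is zero, $R(m)\ge1$. The adaptive method therefore rejects everything that the nonadaptive method rejects.

The inequality $\Pi\ge\Pi^0$ is clear if the nonadaptive method rejects no null. It is also clear if that method rejects all the nonnulls, because any further rejections are then nulls.

In the remaining case it rejects a null but not the copies of $b$. By (2.2) there is exactly one null in $[0,b]$, say $u$, since two would force the rejection of $b$. Hence $R(m)\le L+2$ and

$$u\le q(L+2)/m=(\beta-qK)/m\le(\beta-1)/m.$$

Put $v=\max\{u,L/m\}=X_{L+2:m}$, so that $v\le(\beta-1)/m<(L+1)/m$. We have $S_1=1/m$, and the gaps between the first $L+2$ order statistics are at most $1/m$. By (1.2) and induction, there is no descent among them.

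The function $v\mapsto v+(1-v)/(m-L-1)$ is increasing, so

$$v+S_{L+2}\le\frac\beta m+\frac{L+2-\beta}{m(m-L-1)}<\frac\beta m+\frac{\beta}{m(m-1)}=b.$$

The strict inequality uses $L+2-\beta<1$, $\beta>L+1$ and $(L+1)(m-L-1)\ge m-1$. Thus $J=L+3$ and

$$\frac1{S_J}=(m-1)\frac{m-L-2}{m-1-\beta}>m-1.$$

It follows that $\hat m_0=m$ and $\Pi=\Pi^0$.

Next put $I=[\,b-1/m,(L+1)/m\,]$ and $N=m_0-1=m-r$. Let $U_{1:N}\le\dots\le U_{N:N}$ be the order statistics of $X_2,\dots,X_{m_0}$, and define

$$B=\{U_{j:N}>q(r+j)/m\text{ for all }j\},\qquad A_1=\{X_1\in I\}\cap B\cap\{\hat m_0<m\}.$$

On $A_1$, the variable $X_1$ has rank $L+2$ and exceeds $(\beta-1)/m\ge q(L+2)/m$. By (2.2) and the definition of $B$, all higher order statistics also exceed their critical values $qk/m$. Hence $\Pi^0=0$.

On the other hand, on $A_1$ we have $X_{r:m}=b\le qr/\hat m_0$. The adaptive method therefore rejects all $r-1$ nonnulls and at least one null, so $\Pi\ge1/r$.

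The analogous events $A_1,\dots,A_{m_0}$ are disjoint. By (1.1),

$$E(\Pi)\ge q\gamma+m_0P(A_1)/r. \tag{2.3}$$

Conditioning on $U_{1:N}>\beta/m$ and applying (1.4) with $t=qN/(m-\beta)$ gives

$$P(B)=\Big(1-\frac\beta m\Big)^N\Big(1-\frac{qN}{m-\beta}\Big)=(1-q)\Big(1-\frac\beta m\Big)^{N-1}. \tag{2.4}$$

It remains to show that $\hat m_0=m$ is unlikely. Condition on $X_1\in I$ and on $U_{1:N}>b$, the latter being implied by $B$. All gaps up to rank $r$ are then at most $1/m$, so there is no descent up to that rank, and $S_r=(1-b)/m_0$.

The event $\hat m_0=m$ requires $S_J\le1/(m-1)=\rho S_r$. Here $\rho<1$, because $r-\beta>K\ge2$. So there must be a first descent, and it must satisfy $S_J/S_{J-1}\le\rho$.

By the usual representation of uniform order statistics, the successive ratios $S_{r+1}/S_r,\dots,S_m/S_{m-1}$ have the form $W_k(k+1)/k$, $k=N,\dots,1$. The $W_k$ are independent, with $P(W_k\le x)=x^k$ on $[0,1]$. Since $e^{-1}\le(k/(k+1))^k\le1/2$, the conditional probability that $\hat m_0=m$ is at most

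$$\sum_{h=0}^{N-1}(1-e^{-1})^h\,\frac{\rho^{N-h}}2\le\frac{\rho^N}{2\{1-(1-e^{-1})/0.8\}}\le3\rho^N.$$

Finally, $P(U_{1:N}>b)\le(1-\beta/m)^{N-1}$. Together with (2.4) this gives

$$P(A_1)\ge\Big(\frac{L+2}m-b\Big)\Big(1-\frac\beta m\Big)^{N-1}(1-q-3\rho^N),$$

and (2.1) follows from (2.3). □

Let $M(q)$ denote the supremum of $E(\Pi)$ over $m$, $m_0$ and the nonnull d.f.'s.

COROLLARY 2.2. *We have $M(q)>q$ for every $q\in(0,1)$, and*

$$\liminf_{q\downarrow0}M(q)/q\ge1+e^{-1}.$$

PROOF. As $m\to\infty$, the right-hand side of (2.1) tends to

$$q\Big\{1+\frac{L+2-\beta}{\beta}\,e^{-\beta}\big(1-q-3e^{2-(1-q)r}\big)\Big\}. \tag{2.5}$$

Given $q$, take $L\ge2q/(1-q)$ and let $K$ be the least integer for which $\beta>L+1$. Then $\beta\le L+1+q<L+2$. Also $qK>1$, because $q(L+2)\le L$. If $L$ is large enough, (2.5) exceeds $q$.

For $q<1/3$ we may instead take $L=0$ and $K=\lceil1/q\rceil$. Then $1+2q\le\beta<1+3q$, and the expression in braces tends to $1+e^{-1}$ as $q\downarrow0$. □

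EXAMPLE. Take $q=0.05$, $L=0$ and $K=20$. There are 21 nonnull $p$-values, one equal to $0$ and twenty equal to $1.1/(m-1)$. The bound (2.1), rounded down, is as follows.

| $m$ | 100 | 250 | 1000 | $\to\infty$ |
|---|---|---|---|---|
| Lower bound on $E(\Pi)$ | 0.0524 | 0.0588 | 0.0619 | 0.0629 |

REMARKS. (i) The nonnull $p$-values can be made stochastically smaller than uniform. Replace each constant $x$, independently, by a variable equal to $0$ with probability $x$ and to $x$ otherwise. This changes $E(\Pi)$ by at most $rb=O(1/m)$, so the limit (2.5) is unaffected.

(ii) The failure is not caused by poor estimation of $m_0$. With $L$ and $K$ fixed, $\hat m_0-m_0$ stays bounded in probability as $m\to\infty$, yet the excess over $q$ does not vanish.

**3. An upper bound.** For an arbitrary nonmonotone estimate, each change in its value as one null $p$-value crosses $[0,1]$ could add to the false discovery rate. For the lowest slope estimate the changes have a simple pattern, which yields the following bound.

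THEOREM 3.1. *For all $m$, $m_0$ and $q$, and all nonnull d.f.'s,*

$$E(\Pi)\le(2+\gamma)q.$$

*In particular, the adaptive method run at level $\delta/3$ has false discovery rate at most $\delta$.*

The proof uses a supermartingale that has served in this context before [17, 18]. For independent standard uniform $U_1,\dots,U_n$, put

$$Z(t)=\frac{1-t}{1+\#\{i:U_i>t\}},\qquad0\le t\le1.$$

A binomial$(k,p)$ variable $Y$ satisfies $E[1/(1+Y)]\le1/((k+1)p)$. Hence $Z$ is a bounded right-continuous supermartingale for the filtration that reveals the $U_i$ from left to right, and

$$E[Z(T)]\le1/(n+1) \tag{3.1}$$

for every stopping time $T$ with values in $[0,1]$.

PROOF OF THEOREM 3.1. We condition on the nonnull $p$-values. Since $\Pi=\Pi^0$ when $\hat m_0=m$, it suffices by (1.1) to show that $E(\Pi\mathbb 1_{\{\hat m_0<m\}})\le2q$.

Take out $X_1$, and let $y_1\le\dots\le y_{m-1}$ be the remaining $p$-values. Write $w(u)$ for the value of $\hat m_0$ when $X_1=u$, and $R^{(1)}(w)$ for the value of $R(w)$ when $X_1=0$. As in the proof of Theorem 2.1 of [10], if $X_1$ is among the $R(w)$ rejected values, then $R(w)=R^{(1)}(w)$. Therefore

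$$E(\Pi\mathbb 1_{\{\hat m_0<m\}})\le m_0E\big[\mu([0,1])\big], \tag{3.2}$$

where

$$\mu(D)=\int_{D\cap\{w<m\}}\frac{\mathbb 1\{u\le qR^{(1)}(w(u))/w(u)\}}{R^{(1)}(w(u))}\,du.$$

We need a variant of a standard bound (compare [6]). Suppose that $D\subseteq[x,1]$, and that on $D\cap\{w<m\}$ the function $w$ is nondecreasing and at least $w_*$. Then

$$\mu(D)\le(1-x)q/w_*. \tag{3.3}$$

To see this, let $v>0$ be a point of $D\cap\{w<m\}$ at which the integrand is positive. For $u\le v$ in that set,

$$R^{(1)}(w(u))\ge R^{(1)}(w(v))\ge vw_*/q.$$

So the integral up to $v$ is at most $(v-x)q/(vw_*)\le(1-x)q/w_*$. Letting $v$ increase to the supremum of such points proves (3.3). In applying it, we use the fact that $w\ge1/S_J$ whenever $w<m$.

We now describe how $S_J$ depends on $u$. The slope at $y_k$ is

$$s_k=\frac{1-y_k}{m-k}\quad\text{if }u<y_k,\qquad s_k'=\frac{1-y_k}{m+1-k}\le s_k\quad\text{if }u>y_k.$$

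If $u<y_1$ and there is a descent at $y_1$, then $1/S_J>m-1$ and $w(u)=m$. Such $u$ contribute nothing to $\mu$, and we disregard them from now on.

Let $\kappa$ be the least $k\in\{2,\dots,m-1\}$ with $y_k-y_{k-1}>s'_{k-1}$, and let $\kappa=m$ if there is no such $k$. Put

$$a=y_{\kappa-1},\qquad N=m+2-\kappa,\qquad \sigma=s'_{\kappa-1}=(1-a)/N.$$

If $u\le a+\sigma$, there is no descent up to and including the point $\max\{a,u\}$. This follows from (1.2): inserting $u$ only shortens the gap that it enters, the slope at $u$ is at least the slope at its predecessor, and the slopes at later points increase from $s_k'$ to $s_k$. There are three cases.

*Case 1: $\kappa=m$.* Here $S_J=1-\max\{a,u\}$, which is nonincreasing in $u$. By (3.3), $\mu([0,1])\le qs_{m-1}$.

In the other two cases $\kappa<m$, so that $N\ge3$ and $y_\kappa>a+\sigma$. For $u>a+\sigma$ the first descent is then at $\min\{u,y_\kappa\}$, and

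$$S_J=\frac{1-\min\{u,y_\kappa\}}{N-1}<\sigma, \tag{3.4}$$

which is nonincreasing in $u$.

*Case 2: $\kappa<m$ and $y_\kappa\le a+2\sigma$.* Here $s_\kappa=(1-y_\kappa)/(N-2)\ge\sigma$. Let $\kappa'$ be the least $k>\kappa$ with $y_k-y_{k-1}>s_{k-1}$, or $m-1$ if there is none.

For $u\le a+\sigma$, either there is a descent at $y_\kappa$ and $S_J=s_\kappa$, or there is not and $S_J=s_{\kappa'}$. By (3.4), $S_J$ is nonincreasing and at most $s_\kappa$ on the union of the first set of $u$'s with $(a+\sigma,1]$. On the second set it is constant. Two applications of (3.3) give

$$\mu([0,1])\le q(s_\kappa+s_{\kappa'}).$$

*Case 3: $\kappa<m$ and $y_\kappa>a+2\sigma$.* Here $s_\kappa<\sigma$. For $u\le a+\sigma$, the slope at $\max\{a,u\}$ is at least $\sigma$, so there is a descent at $y_\kappa$ and $S_J=s_\kappa$.

For $u>a+\sigma$, (3.4) gives $1/S_J>N$, so $w(u)\ge N+1$ whenever $w(u)<m$. Since $N\ge3$,

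$$\frac{1-a-\sigma}{N+1}=\sigma\,\frac{N-1}{N+1}\le\sigma\,\frac{N-2}{N-1}=\frac{1-a-2\sigma}{N-1}.$$

Using (3.3) with $x=0$ and with $x=a+\sigma$, we obtain

$$\mu([0,1])\le q\Big(s_\kappa+\frac{1-a-2\sigma}{N-1}\Big).$$

Now form $Z$ from the $m_0-1$ remaining nulls. We have $s_k\le Z(y_k)$ for every $k$. In Case 3 exactly $N-2$ of the $y_k$ exceed $a+2\sigma$, so the last fraction above is at most $Z(a+2\sigma)$.

Put $T_1=y_{\min\{\kappa,m-1\}}$. Let $T_2$ equal $T_1$, $y_{\kappa'}$ and $a+2\sigma$ in Cases 1, 2 and 3, respectively. Whether $T_i\le t$ is determined by the $y_k$ in $[0,t]$, so both are stopping times. In all cases

$$\mu([0,1])\le q\{Z(T_1)+Z(T_2)\}.$$

By (3.1) the right-hand side has expectation at most $2q/m_0$, and (3.2) completes the proof. □

**4. Asymptotic results under a shape condition.** The alternatives of Section 2 put mass just beyond an interval in which they put none. This is excluded if every nonnull d.f. $G$ satisfies

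$$G(x)/x\text{ is nonincreasing on }(0,1]. \tag{4.1}$$

Condition (4.1) holds for all concave d.f.'s, and so for the usual one- and two-sided normal tests. Concavity is a common assumption in asymptotic studies [10, 11]. The next result requires neither convergence of the empirical d.f.'s nor a growing number of rejections.

THEOREM 4.1. *Let $M_m^*(q)$ be the supremum of $E(\Pi)$ over $m_0$ and over all nonnull d.f.'s satisfying (4.1), which may differ from one another. Then $M_m^*(q)\to q$ as $m\to\infty$.*

PROOF. If $m_0=m$, then $\Pi=\Pi^0$, so $M_m^*(q)\ge q$. It remains to show that every sequence of models with $m\to\infty$ has a subsequence along which $\limsup E(\Pi)\le q$.

Let $G_j$ be the d.f. of $X_j$, and put $N(x)=\#\{j:X_j\le x\}$ and $\Lambda=\sum_{j=1}^mG_j$. By (4.1),

$$G_j(x)\ge x,\qquad G_j(x+h)-G_j(x)\le hG_j(x)/x,\qquad 0<x\le1,\ h>0. \tag{4.2}$$

Pass to a subsequence along which $\gamma$ converges and $\Lambda(qk/m)\to\lambda_k\in[0,\infty]$ for every positive integer $k$. The sequence $\lambda_k$ is nondecreasing and $\lambda_k/k$ is nonincreasing. Thus the $\lambda_k$ are all finite or all infinite, and $c=\lim_k\lambda_k/k$ exists.

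We use the following observation twice. Suppose that each of $h$ disjoint intervals has expected count at most $C$, and contains each $X_j$ with probability at most $1/2$. Each interval is then empty with probability at least $e^{-2C}$, and these events are pairwise nonpositively correlated. By Chebyshev's inequality,

$$P(\text{none of the intervals is empty})\le e^{2C}/h. \tag{4.3}$$

*Case 1: $c<1$.* Here $\Lambda(x/m)\le C\max\{x,1\}$ for some constant $C$. Fix $h\ge2$ and consider the intervals $(2l/m,2(l+1)/m]$, $h\le l<2h$. By (4.2) and (4.3), the following three statements hold together with probability at least $1-e^{4C}/h-e^{-2h}-o(1)$:

- one of these intervals is empty;
- $X_{1:m}\le2h/m$;
- $N(4h/m)\le\sqrt m$.

For large $m$ the slope just before the empty interval is then less than $2/m$, so there is a descent just after it. Hence $J\le\sqrt m+1$ and $\hat m_0\ge m-\sqrt m$. As $h$ is arbitrary, $\hat m_0/m\to1$ in probability.

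Since $c<1$, there are $q'>q$, $\theta<1$ and $k_0$ such that $\Lambda(q'k/m)\le\theta k$ for all $k\ge k_0$ and all large $m$. For such $k$, Chernoff's bound gives

$$P(N(q'k/m)\ge k)\le(\theta e^{1-\theta})^k.$$

It follows that $R(\hat m_0)$ is bounded in probability.

Suppose that $R(\hat m_0)\le K$ and $m/\hat m_0\le1+\varepsilon$. Then $R(\hat m_0)=R(m)$ unless some $p$-value lies in

$$\bigcup_{k\le K}\big(qk/m,(1+\varepsilon)qk/m\big].$$

By (4.2) this has probability at most $\varepsilon CK^2$. Letting $m\to\infty$, then $\varepsilon\to0$, then $K\to\infty$, we get $P(\Pi\ne\Pi^0)\to0$. The conclusion follows from (1.1).

*Case 2: $c\ge1$.* We show in the Appendix that in this case

$$R(m)\to\infty\quad\text{in probability}. \tag{4.4}$$

Let $V(t)$ be the number of nulls in $[0,t]$. Doob's inequality for the reverse martingale $V(t)/t$ shows that, with probability at least $1-1/(\varepsilon^2K)$,

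$$V(t)\le(1+\varepsilon)(m_0t+K)\quad\text{for all }t.$$

Taking $t=qR(\hat m_0)/\hat m_0$ and using (4.4), we obtain

$$\limsup E(\Pi)\le q\limsup E(m_0/\hat m_0).$$

Moreover,

$$m_0/\hat m_0\le m_0S_J+\gamma(1-mS_J)_+.$$

Given the nonnulls, $X_{J:m}$ is a stopping time, and $S_J\le Z(X_{J:m})$ when $Z$ is formed from all the nulls. So $E(m_0S_J)\le1$ by (3.1). It remains to show that the last term above, which is at most 1, tends to zero in probability. We may assume that $\gamma$ has a positive limit.

Apply (4.3) to a maximal family of disjoint intervals of length $6/m_0$ in $[1/2,2/3]$. Their expected counts are at most $12/\gamma$ by (4.2), so one of them is empty with probability tending to 1. With probability tending to 1 there are also observations in $[0,1/2]$ and in $(2/3,3/4]$, and at least $m_0/5$ observations above $3/4$. All slopes at points of $[0,3/4]$ are then at most $5/m_0$, and (1.2) gives $X_{J:m}\le3/4$.

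Let $\Delta$ be the largest spacing of the sample, counting $X_{1:m}$ as a spacing. On the event just described,

$$S_J\ge S_{J-1}\frac{1-X_{J:m}}{1-X_{J-1:m}}\ge S_1(1-4\Delta)_+\ge\frac{(1-\Delta)(1-4\Delta)_+}{m}.$$

Since $m_0\to\infty$, we have $\Delta\to0$ in probability, which completes the proof. □

## APPENDIX: PROOF OF (4.4)

If the $\lambda_k$ are infinite, then $R(m)\ge N(q/m)\to\infty$ in probability, by Chebyshev's inequality. Suppose then that they are finite. Since $c\ge1$, we have $\lambda_k\ge k$ for every $k$.

Fix $k<k'$, and put $x=qk/m$ and $x'=qk'/m$. Condition on the indices and values of the observations in $[0,x]$, and suppose that $N(x)<k$. Then $N(x')-N(x)$ is a sum of independent Bernoulli variables, one for each $j$ with $X_j>x$. Their parameters $g_j$ satisfy

$$G_j(x')-G_j(x)\le g_j=\frac{G_j(x')-G_j(x)}{1-G_j(x)}\le G_j(x').$$

For large $m$, the conditional mean of $N(x')$ is therefore at least

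$$\Lambda(x')-\Lambda(x)\ge k'-\lambda_k-1.$$

At most $2\Lambda(x')$ indices have $G_j(x')>1/2$. Using only the other indices, and $G_j(x')\ge x'$, we see that the conditional variance is at least

$$\tfrac12\big\{(m-k-2\Lambda(x'))x'-\Lambda(x)\big\}\longrightarrow\tfrac12(qk'-\lambda_k).$$

By the Berry–Esseen theorem we can choose $k'$, depending on $k$, so large that the conditional probability of $N(x')\ge k'$ is at least $1/3$ for all large $m$.

Starting from any $k_0$, choose $k_0<k_1<\dots<k_h$ successively in this way. The event $R(m)<k_0$ requires $N(qk_i/m)<k_i$ for every $i$. Hence

$$\limsup_{m\to\infty}P(R(m)<k_0)\le(2/3)^h.$$

Since $h$ and $k_0$ are arbitrary, (4.4) follows. □
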